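\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\pres}[2]{\langle #1 : #2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Finite presentations for generalised partition categories\\
and centraliser algebras of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

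\begin{document}
\maketitle

\begin{abstract}
The centraliser algebras of large permutation groups with boundedly many orbits on $4$-tuples are interpolated by diagram categories, of which the partition category is the simplest. We prove that every one of these categories has a finite presentation, at all regular values of its parameters in characteristic~$0$. We also prove a uniform second fundamental theorem of invariant theory. For automorphism groups of finite structures in a fixed finite language, with boundedly many orbits on $4$-tuples, all relations follow from relations of bounded size and the single relation already needed for the symmetric group.

\emph{Keywords}: Partition algebra, Centraliser algebra, Diagram category, Presentations, Oligomorphic group, Smoothly approximable structure.

MSC: 18M30; 20B27; 03C35; 20M05.
\end{abstract}

\section{Introduction}

The \emph{partition algebras} of Martin \cite{Martin} and Jones \cite{Jones} describe the centraliser algebras $\End_G(V^{\otimes k})$ when $G$ is a symmetric group and $V$ its permutation module. Their structure constants are polynomials in $\dim V$, which may therefore be treated as a parameter. Other families of groups behave in the same way. Point stabilisers give the \emph{rook partition algebras} \cite{Grood}, wreath products give the \emph{coloured partition algebras} \cite{Bloss}, and there are analogues for the finite general linear groups \cite{Knop} and the other finite classical groups \cite{HS2}. Passing to a summand of $V$ gives further examples, such as the \emph{quasi-partition algebras} \cite{DO}.

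Presentations for these objects have been found one family at a time. The partition algebras are treated in \cite{HR,East11}. East \cite{East16} treats the rook partition algebras, and suggests the quasi-partition and coloured algebras as further cases to study. It is often better to present all the algebras of a family together, as the endomorphism algebras of a monoidal category \cite{EastCat}, because one finite list of relations may then serve for every $k$. Such presentations are known for the partition category \cite{Del07,Comes}, for its coloured versions \cite{LS}, and for the finite general linear groups \cite{EAH}. Harman and Snowden \cite[Section 1]{HS2} ask for the last of these to be extended to the other classical groups. Coulembier, Harman and Snowden \cite{CHS} give a universal property valid in great generality, but it involves infinitely many conditions.

This list of families has a natural end. For interpolation to be possible at all, $\dim\End_G(V^{\otimes2})$ must be bounded, and this dimension is the number of orbits of $G$ on $4$-tuples. Cherlin and Hrushovski \cite{CH}, building on \cite{KLM}, showed that large permutation groups satisfying such a bound are governed by the \emph{smoothly approximable} structures. These include classical geometries over finite fields and rings, Grassmannians, iterated wreath products, and non-split covers of all of these. Harman and Snowden \cite{HS1} attach a category $\cC(M,\mu)$ to such a structure $M$ and a \emph{measure}~$\mu$, which plays the role of the parameters.

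Our main result is that \emph{$\cC(M,\mu)$ is finitely presented for every smoothly approximable $M$ and every regular measure $\mu$ in characteristic $0$} (Theorems \ref{thm:pres} and \ref{thm:main}). For the partition category, regularity says that the parameter is not a non-negative integer. The result does not depend on the choice of generating object, so it covers every family named above. We also treat the finite groups themselves. For symmetric groups, the kernel of the action on tensor space is generated by one idempotent \cite{BH,Comes}, which expresses the pigeonhole principle. We show that \emph{the same idempotent, together with relations of bounded size, suffices for all finite structures in a given finite language with boundedly many orbits on $4$-tuples} (Theorem \ref{thm:finite}). Both results concern categories rather than single algebras. Both rely on \cite{CH}, and through it on the classification of finite simple groups.

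The usual way to prove that relations are complete is to rewrite words into normal forms. We use no rewriting procedure. Instead, we show that ultrafilters of idempotents in the abstractly presented category give models of a first-order theory. The \emph{quasifinite axiomatisability} theorem of \cite{CH}, which extends \cite{AZ,Hr}, identifies each of these models with $M$. Averaging then produces an idempotent for every orbit, and a Fourier argument determines the structure constants. The construction of models follows Henkin's proof of the completeness theorem. The idea of adjoining points and then descending is familiar from Deligne's work on tensor categories \cite{Del90}.

Section \ref{sect:prelim} contains definitions and the results we quote from \cite{CH}. The interpolating categories are presented in Section \ref{sect:generic}, and the finite groups are treated in Section \ref{sect:finite}.

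\section{Preliminaries}\label{sect:prelim}

Throughout, $F$ is a field of characteristic $0$, $\N=\{0,1,2,\ldots\}$, and $[n]=\{1,\ldots,n\}$. Our reference for elementary model theory is \cite{Hodges}.

\subsection{Categories and presentations}

A \emph{category over $\N$} is an $F$-linear strict symmetric monoidal category whose monoid of objects is $(\N,+)$. It is \emph{finitely presented} if it is the quotient of the free such category on finitely many morphisms by a finitely generated tensor ideal.

A \emph{tensor category} is an additive, idempotent complete, $F$-linear symmetric monoidal category. We write $\Kar\cD$ for the tensor category obtained from $\cD$ by adjoining direct sums and summands. An object $X$ of a tensor category $\cT$ gives a category $\cT_X$ over $\N$, with $\cT_X(k,l)=\Hom(X^{\otimes k},X^{\otimes l})$. We say $X$ \emph{generates} $\cT$ if every object is a summand of a finite direct sum of tensor powers of $X$. In this case $\cT\simeq\Kar\cT_X$.

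\begin{lemma}\label{lem:morita}
If $X$ and $Y$ both generate $\cT$, and $\cT_X$ is finitely presented, then so is $\cT_Y$.
\end{lemma}

\begin{proof}
Write $\cT_Y$ as a directed colimit of finitely presented categories $\cD_i$ over $\N$, and let $p$ denote the resulting functors $\Kar\cD_i\to\cT$. The object $X$ is given by an idempotent matrix over $\cT_Y$, and each generator of $\cT_X$ by a further matrix. These finitely many matrices lift to some $\cD_i$, along with the finitely many equations they are required to satisfy. This gives a symmetric monoidal functor $s:\cT\simeq\Kar\cT_X\to\Kar\cD_i$ with $ps\cong\mathrm{id}$.

After increasing $i$, the isomorphism $psY\cong Y$ lifts to an isomorphism between $sY$ and the object $1$ of $\cD_i$. So $s$ induces a morphism $s:\cT_Y\to\cD_i$ of categories over $\N$ with $ps=\mathrm{id}$. We obtain $\cT_Y$ from $\cD_i$ by imposing the relation $g=sp(g)$ for each generator $g$ of $\cD_i$.
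\end{proof}

\subsection{Decorated partitions}

Let $L$ be a finite alphabet in which each letter has a positive arity. An \emph{$L$-diagram} $k\to l$ consists of a finite set of \emph{vertices}, a finite multiset of \emph{edges} $\rho(v_1,\ldots,v_j)$ with $\rho\in L$ of arity $j$, and a map from the set of \emph{labels} $[k]\cup[l]'$ to the vertices. Diagrams are taken up to isomorphism. They are composed by gluing along matching labels, and tensored by disjoint union. Their linear combinations form a category $\cP[L]$ over $\N$. When $L=\emptyset$, the vertices are the blocks of a partition, together with its floating components.

The category $\cP[L]$ is finitely presented. It is freely generated by a special commutative Frobenius algebra structure on the object $1$, and a morphism $j\to0$ for each letter of arity $j$ \cite{Lack,BGKSZ}. We write $\pres L\cR$ for the quotient of $\cP[L]$ by a set $\cR$ of relations.

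In such a quotient $\cD$, moving lower labels to the top identifies $\cD(k,l)$ with $\cD(k+l,0)$. So for a finite set $I$ of \emph{variables}, let $A_I\cong\cD(|I|,0)$ be the space spanned by the diagrams with labels in $I$. Gluing two diagrams along their labels, and keeping the labels, makes $A_I$ a commutative algebra. A map $I\to J$ induces a \emph{substitution} $A_I\to A_J$, which merges vertices whose labels have the same image and adds an isolated vertex for each unused label. Forgetting the label $y$ gives a linear map $\sum_y:A_{I\cup\{y\}}\to A_I$. We write $\de(x,y)$ for a single vertex carrying both labels. The following rules are immediate from the diagrams.
\begin{itemize}
\item[(C1)] Substitutions are algebra homomorphisms, and they compose functorially.
\item[(C2)] We have $\sum_y fg=f\sum_yg$ if $f$ does not involve $y$. The map $\sum_y$ commutes with $\sum_z$, and with substitutions not involving $y$.
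\item[(C3)] We have $\de(x,x)=1$, $\de(x,y)=\de(y,x)$, $\sum_y\de(x,y)=1$ and $\de(x,y)f=\de(x,y)\,f|_{y=x}$.
\item[(C4)] Each diagram is obtained from a product of letters and $\de$'s by summing over some variables.
\end{itemize}
Every quotient we use contains an element $g(y)$ with $\sum_yg=1$. By (C2), the maps $A_I\to A_J$ for $I\sub J$ are then injective, and we treat them as inclusions. For infinite $J$, let $A_J$ be the union of the $A_I$ over finite $I\sub J$.

\subsection{Structures and measures}

Let $M$ be a structure that is finite, or countable and $\aleph_0$-categorical, and put $G=\Aut(M)$. Then $G$ has finitely many orbits on each $M^k$, and each orbit is defined by a formula. A \emph{sort} is a finite disjoint union of quotients of such orbits by $G$-invariant equivalence relations. For finite $S\sub M$, write $G_S$ for the pointwise stabiliser. A subset of a sort is \emph{definable} (over $S$) if it is invariant under some $G_S$, and a map is definable if its graph is. We may \emph{adjoin} a sort to $M$, adding its elements and the relations that describe it. This changes neither $G$ nor the definable sets.

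A \emph{measure} \cite{HS1} assigns a scalar $\mu(Y)\in F$ to each definable set $Y$, in a $G$-invariant way, so that:
\begin{itemize}
\item[(M1)] $\mu$ is finitely additive, and singletons have measure $1$;
\item[(M2)] if all fibres of a definable map $Y\to Z$ have measure $c\in F$, then $\mu(Y)=c\,\mu(Z)$.
\end{itemize}
It is \emph{regular} if every orbit of every $G_S$ on a sort has non-zero measure. For an orbit $O\sub M^j\times M$, let $O^-\sub M^j$ be its projection, and let $c_O$ be the measure of its non-empty fibres $\{b:(\bar a,b)\in O\}$.

The sorts are the objects of a symmetric monoidal category \cite{HS1}. A morphism $Y\to Z$ is a $G$-invariant function $Y\times Z\to F$, and composition is matrix multiplication, with sums replaced by integrals against $\mu$. Let $\cT(M,\mu)$ be the idempotent completion of this category, and put
\[
\cC(M,\mu)=\cT(M,\mu)_M .
\]
Thus $\cC(M,\mu)(k,l)$ has a basis indexed by the orbits on $M^{k+l}$. If $\mu$ is regular, then every quotient of an orbit is a retract of that orbit, so $M$ generates $\cT(M,\mu)$. For a finite structure $N$ with counting measure we write $\cC(N)$. Here $\cC(N)(k,l)=\Hom_G(V^{\otimes k},V^{\otimes l})$, where $V$ is the permutation module.

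\subsection{Smoothly approximable structures}

A countably infinite $\aleph_0$-categorical structure $M$ is \emph{smoothly approximable} if it is the union of a chain of finite subsets $N_i$, such that tuples from $N_i$ in the same $G$-orbit are already in the same orbit of the setwise stabiliser of $N_i$. Counting points in the $N_i$ gives a regular measure with values in an ultrapower of $\mathbb Q$, and for this measure $\cC(M,\mu)$ interpolates the centraliser algebras of the groups induced on the $N_i$; see \cite{HS1,HS2}.

We call a definable set $V$ \emph{classical} if one of the following holds.
\begin{itemize}
\item[(a)] Every definable subset of $V$ is finite or cofinite.
\item[(b)] $V$ is a definable vector space over a finite field $K$. Every definable subset is a Boolean combination of points and level sets of definable linear maps $V\to K$.
\item[(c)] $V$ is a definable vector space over a finite field $K$, with a definable quadratic or Hermitian form $\kappa$, whose associated bilinear or sesquilinear form is $\beta$. Every definable subset is a Boolean combination of points, level sets of $\kappa$, and level sets of the maps $\beta(\cdot,a)$ for $a\in V$.
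\end{itemize}
In cases (a) and (b) we put $\kappa=0$.

\begin{thm}[Cherlin and Hrushovski]\label{thm:CH}
Let $M$ be smoothly approximable. After adjoining finitely many sorts, the following hold.
\begin{itemize}
\item[\emph{(i)}] The language of $M$ may be taken to be finite and relational. There are a sentence $\sigma$ true in $M$, and formulas defining finitely many orbits $\Ga$ with infinite fibres, with the following property. Every finite or countable model of $\sigma$ in which all non-empty fibres of each $\Ga$ are infinite is isomorphic to $M$.
\item[\emph{(ii)}] There are classical sets $V_1,\ldots,V_s\sub M$ with the following property. Suppose a class of definable subsets of powers of $M$ contains the finite sets and the $G$-translates of the $V_i$, and is closed under definable subsets, finite unions and definable images. Suppose also that it contains $Y$ whenever it contains the target and all fibres of a definable map $Y\to Z$. Then it contains $M$.
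\end{itemize}
\end{thm}

We explain how this form of the statement is read off from \cite{CH}. Part (i) is quasifinite axiomatisability \cite[Theorems 1 and 2, and Section 4.4]{CH}. The axioms of infinity there say that the members of finitely many definable families of geometries are infinite. Once these geometries are adjoined, each contains an infinite fibre of one of finitely many orbits, and we record this containment in $\sigma$. Adjoining a sort costs only finitely many symbols and axioms.

Part (ii) is Lie coordinatisation \cite[Theorem 2 and Section 2.1]{CH}. There is a sort $M_0$, bi-interpretable with $M$, that carries an invariant tree of finite height. The children of a node form finitely many orbits under its stabiliser. Each such orbit is finite, or lies in a projective, affine or quadratic geometry. Away from a chosen point, an affine or quadratic geometry has a finite-to-one map to a projective one. The projective geometries are fully embedded, so their linear models are definable over finitely many points and acquire no further structure. By Witt's theorem, these linear models are classical: pure sets and pure vector spaces have type (a), symplectic spaces and the two halves of a polar space have type (b), and the remaining spaces have type (c). Up to $G$-translation, only finitely many are needed. Induction on height now puts $M_0$ in the class. The class is closed under products, and $M$ is a finite union of images of subsets of powers of $M_0$.

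We also need the finite version. An \emph{interpretable family} is a pair of formulas $\pi(\bar x)$ and $\eta(\bar x,\bar y,\bar y')$, where $\eta(\bar a,\cdot,\cdot)$ is an equivalence relation on a set of tuples whenever $\pi(\bar a)$ holds. Its \emph{members} are the resulting sets of equivalence classes.

\begin{thm}[Cherlin and Hrushovski]\label{thm:CHfin}
Let $L$ be a finite relational language and $r\in\N$. There are a function $b:\N\to\N$ and finitely many sentences $\sigma_i$, each accompanied by finitely many interpretable families, such that the following hold for every finite $L$-structure $N$ with at most $r$ orbits on $N^4$.
\begin{itemize}
\item[\emph{(i)}] For each $j$, there are at most $b(j)$ orbits on $N^j$.
\item[\emph{(ii)}] For some $i$, $N$ satisfies $\sigma_i$, the members of each accompanying family have a common size in $N$, and $N$ is up to isomorphism the only finite model of $\sigma_i$ with these sizes.
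\end{itemize}
\end{thm}

This is contained in \cite[Theorems 1 and 6, and Sections 3.1 and 4.4]{CH}. The structure $N$ is an envelope of one of finitely many Lie coordinatisable structures, and is determined by the isomorphism types of its geometries. The dimension and Witt defect of a finite geometry are determined by the numbers of its points of each type.

\section{The interpolating categories $\cC(M,\mu)$}\label{sect:generic}

In this section, $M$ is smoothly approximable and $\mu$ is a regular measure. Lemma \ref{lem:morita} allows us to adjoin sorts, so we assume that $M$ satisfies both parts of Theorem \ref{thm:CH}. We begin by adjusting the axioms.

\begin{lemma}\label{lem:axioms}
In Theorem \ref{thm:CH}(i), we may assume that each $\Ga$ is defined by a quantifier-free formula and has $c_\Ga\notin\N$. We may also assume that every orbit $O\sub M^k$, for every $k$, is defined by a formula $\exists\bar y\,\theta_O(\bar x,\bar y)$ with $\theta_O$ quantifier-free.
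\end{lemma}

\begin{proof}
Let $J$ be a non-empty fibre of some $\Ga$. Suppose that, for every finite $S$ over which $J$ is definable, all $G_S$-orbits in $J$ have measure in $\N$. These measures are positive, by regularity. Taking $S$ to contain $m$ points of $J$ shows that $\mu(J)$ is an integer at least $m$, for every $m$, which is absurd. So some $G_S$-orbit $J'\sub J$ has $\mu(J')\notin\N$. It is necessarily infinite, and is a fibre of an orbit $\Ga'$. We replace $\Ga$ by $\Ga'$, and add to $\sigma$ the statement that each non-empty fibre of $\Ga$ contains a non-empty fibre of $\Ga'$.

Next we add a relation symbol for each subformula of $\sigma$ and of the formulas defining the $\Ga$, and add their definitions to $\sigma$. Now $\sigma$ and the axioms of infinity are equivalent to a set of $\forall\exists$ sentences. This theory is $\aleph_0$-categorical and has no finite models, so it is model complete by Lindstr\"om's test \cite[Section 8.3]{Hodges}. Hence every formula is equivalent to an existential one.
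\end{proof}

Fix an integer $d\geq2$ such that:
\begin{itemize}
\item $\sigma$ uses at most $d$ distinct variables;
\item each relation symbol, and each $\Ga$, has arity at most $d$; and
\item for each $V_i$, every level set of $\kappa$ is definable over fewer than $d$ points.
\end{itemize}
Let $E$ be the finite alphabet with a letter $e_O$ of arity $j$ for each orbit $O\sub M^j$, where $1\leq j\leq d$. For invariant $D\sub M^j$ put $e_D=\sum_{O\sub D}e_O$, and put $e_{M^0}=1$. We regard a quantifier-free formula as an element of $\cP[E]$, by reading a relation $D$ as $e_D$, equality as $\de$, conjunction as multiplication, and $\neg\theta$ as $1-\theta$. Our relations are the following, where all orbits have arity at most $d$:
\begin{align}
\tag{R1} e_O^2=e_O,\quad e_Oe_{O'}&=0,\quad e_{M^j}=1 &&\text{for distinct $O,O'\sub M^j$}\\
\tag{R2} e_O(x_{\pi(1)},\ldots,x_{\pi(i)})&=e_{O^\pi}(x_1,\ldots,x_j) &&\text{for $O\sub M^i$ and $\pi:[i]\to[j]$}\\
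\tag{R3} e_\Delta(x,y)&=\de(x,y)\\
\tag{R4} \textstyle\sum_y e_O(\bar x,y)&=c_O\,e_{O^-}(\bar x) &&\text{for all $O$}\\
\tag{R5} \theta_O(\bar x,\bar y)\,e_O(\bar x)&=\theta_O(\bar x,\bar y) &&\text{for all $O$.}
\end{align}
Here $\Delta\sub M^2$ is the diagonal, and $O^\pi=\{\bar a\in M^j:(a_{\pi(1)},\ldots,a_{\pi(i)})\in O\}$. There are finitely many relations. They all hold when $e_O$ is read as the indicator function of $O$, and $\sum_y$ as integration. So we have a morphism
\[
\Phi:\pres E{\text{(R1--R5)}}\to\cC(M,\mu).
\]
We will prove that $\Phi$ is an isomorphism. For the rest of the section, the algebras $A_I$ are those of $\pres E{\text{(R1--R5)}}$. We do not yet know that they are finite dimensional.

\subsection{An idempotent for every orbit}

The idempotents of $A_I$ form a Boolean algebra, in which $q\leq p$ means $pq=q$. Define a \emph{step} to be one of the following pairs $\big(p(\bar x),q(\bar x,y)\big)$ of idempotents:
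\begin{itemize}
\item $(e_{O^-},e_O)$, for an orbit $O$ of arity at most $d$;
\item $(h_m,h_{m+1})$, for $m\in\N$ and one of the orbits $\Ga$, where
\[
h_m(\bar z,y_1,\ldots,y_m)=e_{\Ga^-}(\bar z)\prod_{i}e_\Ga(\bar z,y_i)\prod_{i<j}\big(1-\de(y_i,y_j)\big).
\]
\end{itemize}
Each step satisfies $q\leq p$ and $\sum_yq=cp$ for a non-zero scalar $c$. For steps of the first kind, this follows from (R2), (R4) and regularity. For the second kind, (C3) gives
\[
h_{m+1}=h_m\,e_\Ga(\bar z,y)\Big(1-\sum_{i=1}^m\de(y_i,y)\Big),\qquad\text{where $y=y_{m+1}$,}
\]
and so $c=c_\Ga-m\neq0$.

To each step we attach the idempotent
\[
g(\bar x,y)=q(\bar x,y)+\big(1-p(\bar x)\big)\de(x_1,y).
\]
(If $\bar x$ is empty, then $p=1$ and we take $g=q$.) Note that $pg=q$, and that $\sum_yg=cp+1-p$ is invertible.

We also attach to each step a function symbol, whose arity is the length of $\bar x$. For a finite set $I$, let $\widehat I\supseteq I$ be the countable set of terms built from $I$ using these symbols. We use the terms as \emph{variables}. If $t$ is the term obtained by applying the symbol of a step to a tuple $\bar s$, put $g_t=g(\bar s,t)\in A_{\widehat I}$. Call a finite set $W\sub\widehat I\setminus I$ \emph{closed} if $I\cup W$ is closed under subterms, and put $g_W=\prod_{t\in W}g_t$. We write $\sum_W$ for summation over all the variables in $W$. A \emph{state over $I$} is an ultrafilter in the Boolean algebra of idempotents of $A_{\widehat I}$ that contains every $g_t$.

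\begin{lemma}\label{lem:states}
Let $I$ be a finite set.
\begin{itemize}
\item[\emph{(i)}] For each closed $W$, there exists $w\in A_{I\cup W}$ with $\sum_Wwg_W=1$. Consequently, if $f\in A_I$ and $fg_W=0$, then $f=0$.
\item[\emph{(ii)}] Every non-zero idempotent of $A_I$ lies in a state over $I$.
\item[\emph{(iii)}] Let $b\in A_I$ be an idempotent, and $B$ a set of idempotents of $A_{\widehat I}$. If every state containing $b$ meets $B$, then $bg_W\leq b_1\vee\cdots\vee b_m$ for some closed $W$ and some $b_i\in B\cap A_{I\cup W}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $w=\prod_{t\in W}(\sum_tg_t)^{-1}$. A longest term $t\in W$ occurs in $wg_W$ only in the factor $g_t$. Summing over $t$ therefore removes the two factors belonging to $t$, and we continue by induction. For the second assertion, note that $f=\sum_Wwfg_W$.

(ii) If $b\neq0$, then the idempotents $bg_W$ are non-zero by (i). They are closed under products, so they lie in an ultrafilter.

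(iii) Otherwise, all the products $bg_W(1-b_1)\cdots(1-b_m)$ are non-zero, so they lie in an ultrafilter. This is a state that contains $b$ and does not meet $B$.
\end{proof}

The next result is the only place where Theorem \ref{thm:CH}(i) is applied to the presented category.

\begin{lemma}\label{lem:model}
For each state $u$ over $I$, there is a surjection $\alpha_u:\widehat I\to M$ such that
\[
\theta(\bar t)\in u\iff M\models\theta(\alpha_u\bar t)
\]
for every quantifier-free formula $\theta$ and every tuple $\bar t$ of terms.
\end{lemma}

\begin{proof}
Write $s\sim t$ if $\de(s,t)\in u$. By (C3), this is an equivalence relation, and replacing a variable by an equivalent one does not affect membership of $u$. We make $N=\widehat I/{\sim}$ into a structure by declaring that the relation $D$ holds of $\bar t$ when $e_D(\bar t)\in u$. Then $\theta(\bar t)\in u$ if and only if $N\models\theta(\bar t)$, so it suffices to show that $N\cong M$.

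By (R1), for each tuple $\bar t$ of length at most $d$ there is a unique orbit $O$ with $e_O(\bar t)\in u$. Call it the \emph{colour} of $\bar t$. By (R2), colours are compatible with deleting, repeating and permuting coordinates. Also, suppose $O$ has arity at most $d$ and $\bar t$ has colour $O^-$. If $s$ is obtained by applying the symbol of the step $(e_{O^-},e_O)$ to $\bar t$, then $(\bar t,s)$ has colour $O$, because $pg=q$.

It follows by induction that a formula using at most $d$ variables holds of $\bar t$ in $N$ if and only if it holds in $M$ on the colour of $\bar t$. Indeed, the atomic case is given by (R2) and (R3), and the two directions for an existential quantifier are the two properties of colours just noted. In particular, $N\models\sigma$.

Finally, suppose the fibre of some $\Ga$ over $\bar t$ is non-empty in $N$. Then $h_0(\bar t)\in u$. The steps of the second kind give terms $s_1,s_2,\ldots$ with $h_m(\bar t,s_1,\ldots,s_m)\in u$ for every $m$, so the fibre is infinite. As $N$ is countable, Theorem \ref{thm:CH}(i) gives $N\cong M$.
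\end{proof}

The formula defining an orbit involves extra variables, and we now remove them by averaging.

\begin{prop}\label{prop:idem}
For every $k$, there are orthogonal idempotents $E_O(x_1,\ldots,x_k)$ with sum $1$, indexed by the orbits $O\sub M^k$, such that $\Phi(E_O)$ is the indicator function of $O$, and
\[
E_O(\bar t)\in u\iff\alpha_u\bar t\in O
\]
for every state $u$ over any finite set, and every $k$-tuple $\bar t$ of terms.
\end{prop}

\begin{proof}
Let $I=\{x_1,\ldots,x_k\}$. For distinct orbits $O$ and $O'$, we have
\begin{equation}\label{eq:orth}
\theta_O(\bar x,\bar y)\,\theta_{O'}(\bar x,\bar y')=0.
\end{equation}
Indeed, this idempotent lies in no state, by Lemma \ref{lem:model}, so Lemma \ref{lem:states}(ii) applies.

Since each $\alpha_u$ is surjective, every state over $I$ contains $\theta_O(\bar x,\bar s)$ for some orbit $O$ and some terms $\bar s$. So by Lemma \ref{lem:states}(iii) and \eqref{eq:orth}, there is a closed $W$ such that $g_W$ is the sum of the orthogonal idempotents
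\[
b_O=g_W\bigvee_{\bar s}\theta_O(\bar x,\bar s),
\]
where $\bar s$ ranges over tuples from $I\cup W$. With $w$ as in Lemma \ref{lem:states}(i), define
\[
E_O=\sum\nolimits_W w\,b_O\in A_I .
\]
These elements have sum $1$. If $O'\neq O$ and $\bar y$ consists of new variables, then \eqref{eq:orth} and (C2) give the first of the following equations, and the second follows from it:
\begin{equation}\label{eq:theta}
\theta_{O'}(\bar x,\bar y)\,E_O=0,\qquad\theta_O(\bar x,\bar y)\,E_O=\theta_O(\bar x,\bar y).
\end{equation}
Substituting for $\bar y$ shows that $b_{O'}E_O=0$. Hence $E_{O'}E_O=\sum_Ww\,b_{O'}E_O=0$, and so the $E_O$ are orthogonal idempotents. Applying $\Phi$ to \eqref{eq:theta} shows that $\Phi(E_O)$ is the indicator function of~$O$.

If $\alpha_u\bar t\in O$, then $\theta_O(\bar t,\bar s)\in u$ for some $\bar s$, and \eqref{eq:theta} gives $E_O(\bar t)\in u$. The converse follows by orthogonality.
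\end{proof}

For an invariant set $D$, put $E_D=\sum_{O\sub D}E_O$. By Lemma \ref{lem:states}(ii), two idempotents of $A_I$ that lie in the same states are equal. Therefore the map $D\mapsto E_D$ respects Boolean operations and substitutions, and $E_\Delta=\de$. By (R1) and (R5), the last paragraph of the above proof applies equally to $e_O$. So $E_O=e_O$ whenever $O$ has arity at most $d$.

\subsection{The structure constants}

It remains to prove (R4) for the idempotents $E_O$ of arbitrary arity. To do so, we show that the abstract sums $\sum_y$ define something very like a measure, with values in a commutative algebra, and then compare it with $\mu$.

\begin{lemma}\label{lem:faithful}
Suppose an orbit $O'\sub M^{I\cup J}$ projects onto the orbit $O\sub M^I$. If $f\in A_I$ and $fE_{O'}=0$, then $fE_O=0$.
\end{lemma}

\begin{proof}
Each state over $I$ containing $E_O(\bar x)$ contains $E_{O'}(\bar x,\bar s)$ for some terms $\bar s$. By substitution, $f$ annihilates all of the latter idempotents. So $fE_Og_W=0$ for some closed $W$, by Lemma \ref{lem:states}(iii), and Lemma \ref{lem:states}(i) finishes the proof.
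\end{proof}

We now use points of $M$ as variables. For finite $S\sub M$, let $E^S\in A_S$ be the idempotent of the orbit of the inclusion map $\iota\in M^S$. For $S\sub S'$, multiplication by $E^{S'}$ is a unital homomorphism $E^SA_S\to E^{S'}A_{S'}$, and it is injective by Lemma \ref{lem:faithful}. Let $R$ be the direct limit of these algebras. For $f\in A_I$ and $\bar a\in M^I$, define
\[
f[\bar a]=E^S\,f(\bar a)\in R,
\]
where $S$ is any finite set containing the entries of $\bar a$. Note that $E_D[\bar a]$ is $1$ if $\bar a\in D$, and $0$ otherwise.

\begin{lemma}\label{lem:eval}
Let $f\in A_I$, and let $\bar a\in M^I$ have orbit $O$. If $f[\bar a]=0$, then $fE_O=0$.
\end{lemma}

\begin{proof}
Let $S$ be the set of entries of $\bar a$. By injectivity, $E^Sf(\bar a)=0$ in $A_S$. Choose a section $\tau:S\to I$ of $\bar a$, and substitute along $\tau$. This gives $pf'=0$, where $p\geq E_O$, and $f'$ is obtained from $f$ by replacing each variable $i$ by $\tau(a_i)$. Since $E_O\leq\de(i,\tau(a_i))$ for all $i$, rule (C3) gives $E_Of=E_Of'=0$.
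\end{proof}

A definable set $Y\sub M^k$ has the form $\{\bar b:(\bar a,\bar b)\in D\}$ for some tuple $\bar a$ and invariant set $D$. Put
\[
\nu(Y)=\Big(\sum\nolimits_{\bar y}E_D(\bar x,\bar y)\Big)[\bar a]\in R.
\]
This does not depend on $D$ or $\bar a$. Indeed, for any large enough $S$, the product $E^SE_D(\bar a,\bar y)$ is the idempotent of the invariant set $G\cdot(\{\iota\}\times Y)$.

\begin{lemma}\label{lem:nu}
The function $\nu$ satisfies \emph{(M1)} and \emph{(M2)} on definable subsets of powers of $M$. If $Y\sub M$ is definable over fewer than $d$ points, then $\nu(Y)=\mu(Y)$.
\end{lemma}

\begin{proof}
Additivity is clear, the value on singletons is given by (C3), and the last assertion is (R4).

For (M2), let $Z\sub M^l$ and $C\sub M^k\times Z$ be definable, and suppose $\nu$ takes the value $c\in F$ on the fibre of $C$ over each point of $Z$. We claim that $\nu(C)=c\,\nu(Z)$. Choose $\bar a$ over which both sets are definable, and put $C'=G\cdot(\{\bar a\}\times C)$ and $Z'=G\cdot(\{\bar a\}\times Z)$. Consider
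\[
f(\bar x,\bar z)=\sum\nolimits_{\bar y}E_{C'}(\bar x,\bar y,\bar z)-c\,E_{Z'}(\bar x,\bar z).
\]
By assumption, $f[\bar a,\bar b]=0$ for every $\bar b\in M^l$. By Lemma \ref{lem:eval}, $f$ annihilates $E_O$ for every orbit $O$ lying over the orbit $G\bar a$. Hence $f=fE_{G\bar a}=0$. Summing over $\bar z$ and evaluating at $\bar a$ proves the claim. Now (M2) follows by applying the claim to the two projections of the graph of a map.
\end{proof}

Call a definable set $Y\sub M^k$ \emph{good} if $\nu(Y')=\mu(Y')$ for every definable $Y'\sub Y$. Finite sets are good. The next lemma is related to the classification of measures for classical groups in \cite{HS2}, which proceeds by enumeration.

\begin{lemma}\label{lem:classical}
Every $G$-translate $V$ of one of the classical sets $V_i$ is good.
\end{lemma}

\begin{proof}
Put $\varepsilon=\nu-\mu$. By Lemma \ref{lem:nu} and the choice of $d$, $\varepsilon$ vanishes on points and on the level sets of $\kappa$, and hence on $V$. This deals with type (a).

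In the other two cases, let $F'$ be obtained from $F$ by adjoining the $p$th roots of unity, where $p$ is the characteristic of $K$. Extend $\varepsilon$ linearly to a map from the definable functions $V\to F'$ to $R\otimes_FF'$. By (M1) and (M2), this map is invariant under translations of $V$.

Fix a non-trivial additive character $\psi$ of $K$. By Fourier expansion of the indicator functions of level sets, the definable functions are spanned by the indicators of points and the functions
\[
f(x)=\chi(\kappa(x))\,\psi(\ell(x)).
\]
Here $\chi$ is an additive character of the field in which $\kappa$ takes its values, and $\ell$ is a definable linear map, equal to some $\beta(\cdot,a)$ in type (c). We must show that $\varepsilon(f)=0$.

First suppose that $\chi$ is trivial or that $V$ has type (b). If $\ell=0$, then $f=1$ and $\varepsilon(f)=0$. Otherwise some translation multiplies $f$ by a scalar other than $1$, and again $\varepsilon(f)=0$.

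Now suppose $V$ has type (c) and $\chi$ is non-trivial. We have
\[
\kappa(x+v)=\kappa(x)+\kappa(v)+\tr\beta(x,v),
\]
where $\tr$ is the identity in the quadratic case, and the trace to the fixed field in the Hermitian case. Since $\chi\circ\tr$ is a non-trivial character of $K$, there is a scalar multiple $v$ of $a$ with $\psi(\ell(x))=\chi(\tr\beta(x,v))$ for all $x$. Then $f(x)=\chi(-\kappa(v))\,\chi(\kappa(x+v))$. So $f$ is a multiple of a translate of $\chi\circ\kappa$, on which $\varepsilon$ vanishes.
\end{proof}

\begin{prop}\label{prop:sum}
For every $k$ and every orbit $O\sub M^{k+1}$, we have $\sum_yE_O(\bar x,y)=c_OE_{O^-}(\bar x)$.
\end{prop}

\begin{proof}
We first check that the good sets have the closure properties in Theorem \ref{thm:CH}(ii). Closure under subsets and finite unions is clear. Let $\varphi:Y\to Z$ be definable over $S$, let $Y'\sub Y$ be a $G_S$-orbit, and put $Z'=\varphi(Y')$. The fibres of $Y'\to Z'$ have a common measure $c$, which is non-zero by regularity. If the fibres of $\varphi$ are good, then (M2) gives
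\[
\nu(Y')-\mu(Y')=c\,\big(\nu(Z')-\mu(Z')\big).
\]
Any given definable subset of $Y$ or $Z$ is a finite union of $G_S$-orbits once $S$ is large enough. So if $Z$ and the fibres are good, then $Y$ is good. Likewise, if $Y$ is good, then so is $\varphi(Y)$.

By Lemma \ref{lem:classical} and Theorem \ref{thm:CH}(ii), $M$ is good. Hence $f=\sum_yE_O-c_OE_{O^-}$ satisfies $f[\bar a]=0$ for every $\bar a\in M^k$. Lemma \ref{lem:eval} now gives $f=0$.
\end{proof}

\subsection{The presentation}

\begin{thm}\label{thm:pres}
With $M$ and $d$ chosen as above, the category $\cC(M,\mu)$ has presentation
\[
\pres E{\text{\emph{(R1--R5)}}}
\]
via $\Phi$.
\end{thm}

\begin{proof}
The linear spans of the idempotents $E_O$ contain $\de$ and the letters, and are closed under products and substitutions. By Proposition \ref{prop:sum}, they are also closed under summation. So by (C4), the $E_O$ with $O\sub M^I$ span $A_I$. By Proposition \ref{prop:idem}, $\Phi$ maps this spanning set bijectively to a basis of the invariant functions on $M^I$.
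\end{proof}

Adjoining sorts does not change $\cT(M,\mu)$. So Lemma \ref{lem:morita} gives our main result.

\begin{thm}\label{thm:main}
Let $M$ be any smoothly approximable structure, and $\mu$ any regular measure with values in a field of characteristic $0$. Then $\cC(M,\mu)$ is finitely presented. More generally, $\cT(M,\mu)_X$ is finitely presented for every object $X$ that generates $\cT(M,\mu)$. \qed
\end{thm}

\begin{eg}
Let $M$ be an infinite set with one marked point, and let $\mu(M)=t$, where $t-1\notin\N$. The endomorphism algebras of $\cC(M,\mu)$ are the rook partition algebras. We may take $d=2$. If $o$ is the letter of the marked point, then (R1--R5) amount to
\[
o(x)o(y)=o(x)\de(x,y),\qquad\textstyle\sum_xo(x)=1,\qquad\sum_x1=t.
\]
With no marked point and $t\notin\N$, the object $M$ is the direct sum of the unit object and a generating object $X$. The endomorphism algebras of $\cT(M,\mu)_X$ are the quasi-partition algebras.
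\end{eg}

\begin{eg}
Let $M$ be a symplectic space of countable dimension over a finite field of odd order. For $t\notin\N$, there is a regular measure with $\mu(M)=t$ \cite{HS2}. No sorts need to be adjoined. We let $\sigma$ be the usual axioms for a vector space with a non-degenerate alternating form, written using the graphs of the operations, and we let $\Ga$ be the set of non-zero vectors. Each axiom needs at most six variables, so we may take $d=6$. The formula $\theta_O$ says that $\bar y$ lists the linear combinations of $\bar x$, and it records which of them vanish and the values of the form.
\end{eg}

\section{Centraliser algebras of finite groups}\label{sect:finite}

Let $L$ be a finite relational language, and $N$ an $L$-structure on $[n]$, where $n\geq1$. Reading each letter as the indicator function of its relation gives a morphism
\[
\Phi_N:\cP[L]\to\cC(N).
\]
We say $N$ \emph{satisfies} the elements of $\ker\Phi_N$. One of these is the \emph{pigeonhole idempotent}
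\[
\Pi_n=\prod_{0\leq i<j\leq n}\big(1-\de(z_i,z_j)\big).
\]
Let $p=\prod_{1\leq i<j\leq n}(1-\de(z_i,z_j))$. For a tuple $\bar a$ from $[n]$, write $z_{\bar a}$ for the corresponding tuple of variables. Let $p_N$ be the product of $p$ with one factor for each $\rho\in L$ and each tuple $\bar a$ of the right length. This factor is $\rho(z_{\bar a})$ if $N\models\rho(\bar a)$, and $1-\rho(z_{\bar a})$ otherwise.

The image of $\sum_{\bar z}p_N\prod_i\de(x_i,z_{a_i})$ under $\Phi_N$ is a positive multiple of the indicator function of the orbit of $\bar a$. So $\Phi_N$ is surjective, as is well known; compare \cite{Schrijver}. The next result describes the generating sets of its kernel.

\begin{prop}\label{prop:finite}
Suppose $\cR\sub\ker\Phi_N$ contains $(\sum_y1)-n$, and $\rho^2-\rho$ for each $\rho\in L$. Then $\cR\cup\{\Pi_n\}$ generates $\ker\Phi_N$ if and only if every $L$-structure on $[n]$ that satisfies $\cR$ is isomorphic to $N$.
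\end{prop}

\begin{proof}
Suppose $\cR\cup\{\Pi_n\}$ generates the kernel, and that a structure $N'$ on $[n]$ satisfies $\cR$. Then $\ker\Phi_N\sub\ker\Phi_{N'}$. Since $\Phi_{N'}(p_{N'})\neq0$, we have $\Phi_N(p_{N'})\neq0$, and so $N'\cong N$.

For the converse, we work in $\pres L{\cR,\Pi_n}$. By (C3), the relation $\Pi_n=0$ says that
\begin{equation}\label{eq:pigeon}
p=p\sum_{i=1}^n\de(y,z_i).
\end{equation}
So after multiplication by $p$, summing over a variable is the same as substituting $z_1,\ldots,z_n$ for it in turn and adding the results. By (C4), it follows that
\[
p_{N'}\,f(z_{\bar a})=\Phi_{N'}(f)(\bar a)\;p_{N'}
\]
for every $f$ in $\cP[L]$, every $\bar a$, and every structure $N'$ on $[n]$. If $N'\not\cong N$, then the scalar on the right is non-zero for some $f\in\cR$ and some $\bar a$, so $p_{N'}=0$. Thus $p$ is the sum of the $p_{N'}$ with $N'\cong N$.

Now let $f\in\ker\Phi_N$. Then $p\,f(z_{\bar a})=0$ for all $\bar a$. Applying \eqref{eq:pigeon} to each variable of $f$ gives $pf=0$. Since $\sum_{\bar z}p=n!$, we conclude that $f=0$.
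\end{proof}

Let $\cR_d(N)$ be the set of elements of $\ker\Phi_N$ that are linear combinations of diagrams with at most $d$ vertices and at most $d$ labels. Modulo the relations $\rho^2=\rho$, the number of such diagrams is bounded in terms of $L$ and $d$. So $\cR_d(N)$ is equivalent to a bounded number of relations. In the next proof we express formulas by diagrams using polynomial interpolation, a device used by Dvo\v r\'ak \cite{Dvorak}.

\begin{thm}\label{thm:finite}
For every finite relational language $L$ and every $r\in\N$, there exists $d$ with the following property. If $N$ is an $L$-structure on $[n]$, and $\Aut(N)$ has at most $r$ orbits on $N^4$, then $\cC(N)$ has presentation
\[
\pres L{\cR_d(N),\ \Pi_n}
\]
via $\Phi_N$.
\end{thm}

\begin{proof}
We use the notation of Theorem \ref{thm:CHfin}. We claim that for each formula $\psi$, the following holds for all $d$ exceeding a bound independent of $N$. There is a linear combination $[\psi]$ of diagrams, whose sizes are bounded independently of $N$, that evaluates to the indicator function of $\psi$ in every finite structure $N'$ satisfying $\cR_d(N)$.

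Atomic formulas and Boolean connectives are immediate. For $\exists y\,\psi$ with $j$ free variables, put $s=\sum_y[\psi]$. The values of $s$ in $N$ form a set $Q\sub\N$ with $|Q|\leq b(j)$. So $\prod_{q\in Q}(s-q)$ belongs to $\cR_d(N)$ for large enough $d$, and the values of $s$ in $N'$ then also lie in $Q$. We take $[\exists y\,\psi]=h(s)$, where $h$ is a polynomial of degree at most $b(j)$, with $h(0)=0$ and $h(q)=1$ for non-zero $q\in Q$. This proves the claim.

Choose $i$ as in Theorem \ref{thm:CHfin}(ii), and let $N'$ satisfy $\cR_d(N)$. For large enough $d$, the claim shows that $N'$ satisfies $\sigma_i$, and that the accompanying pairs $(\pi,\eta)$ are interpretable families in $N'$. Consider such a pair, and suppose its members have size $m$ in $N$. The element $s=\sum_{\bar y'}[\eta]$ gives the size of the class of $\bar y$, or $0$ if $\bar y$ lies in no class. As before, its values in $N$ and $N'$ lie in one set $Q$ of bounded size. Choose $h$ of bounded degree with $h(0)=0$ and $h(q)=1/q$ for non-zero $q\in Q$. Then $\sum_{\bar y}h(s)$ counts the classes, in both structures. For large enough $d$, we have
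\[
[\pi]\Big(\sum\nolimits_{\bar y}h(s)-m\Big)\in\cR_d(N),
\]
so the members of the family also have size $m$ in $N'$.

Only finitely many formulas are involved, so one value of $d$ serves for all $N$. For this value, $N'\cong N$ by Theorem \ref{thm:CHfin}(ii), and Proposition \ref{prop:finite} applies.
\end{proof}

\begin{rem}
Neither hypothesis of Theorem \ref{thm:finite} can be omitted. The alternating and symmetric groups of degree $n$ have the same orbits on $(n-2)$-tuples, so the centraliser categories of alternating groups are not generated in bounded arity. Thus it matters that the language is fixed.

For the bound on orbits, let $N$ be a cycle of length $2m$, and $N'$ two disjoint cycles of length $m$, where $m>2d$. These graphs give the same value to every unlabelled diagram with at most $2d$ vertices. The set $\cR_d(N)$ is spanned by elements $f$ with rational coefficients. For such $f$, the sum $\sum_{\bar x}f^2$ vanishes in $N$ and hence in $N'$. So $N'$ satisfies $\cR_d(N)$, and by Proposition \ref{prop:finite} these relations and $\Pi_{2m}$ do not suffice.
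\end{rem}

\begin{rem}
The following questions are left open.
\begin{itemize}
\item[(i)] Does Theorem \ref{thm:main} hold for measures that are not regular? It does for the partition category, but our averaging argument needs the scalars $c_O$ to be invertible.
\item[(ii)] When do the individual algebras $\cC(M,\mu)(k,k)$, and their singular ideals, have presentations like those of \cite{East11,East16}, with each generator and relation involving boundedly many of the $k$ strands?
\item[(iii)] How quickly does the least $d$ in Theorem \ref{thm:finite} grow with $r$?
\end{itemize}
\end{rem}

\end{document}
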